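\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\OO}{\mathbb O}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{cCFL}
\newcommand{\cH}{c\mathcal{HFL}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\title[Link Floer complexes and divided differences]{Concordance invariance of link Floer complexes\\ by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cavallo's theorem that concordant links have locally equivalent collapsed link Floer complexes. We use no birth or death maps, no duality and no functoriality. The only map attached to a cobordism is the identity of a grid complex, and its failure to preserve the Alexander filtration is repaired by an explicit homotopy built from a divided difference. The argument works before the variables are collapsed, and the two maps it produces are homotopy inverses.
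\end{abstract}
\maketitle

\section{Introduction}
Hom showed in \cite{Hom} that the complex $CFK^\infty(K)$ depends only on the concordance class of the knot $K$ once acyclic summands are disregarded; the resulting relation is called \emph{stable equivalence}. Zemke \cite{ZemkeSum} expressed concordance invariance through \emph{local equivalence}, which asks for filtered chain maps in both directions that are isomorphisms on homology.

Cavallo \cite{Cavallo} carried the second point of view over to links. He works with the complex $\cC^\infty(L)$ over $\F[U,U^{-1}]$, where $\F=\Z/2\Z$, which arises from the link Floer complex $CFL^-(L)$ by identifying all the variables with $U$ and inverting it. Following Alfieri \cite{Alfieri}, this complex and its homology $\cH^\infty(L)$ are given a filtration $\mathcal F$ indexed by the south-west regions of $\Z^2$. Our links are oriented and lie in $S^3$, and a \emph{concordance} is a smooth oriented cobordism in $S^3\times[0,1]$ made of disjoint annuli, each running from one end to the other. The purpose of this note is to give a simpler proof of the main result of \cite{Cavallo}.

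\begin{teo}[{\cite[Theorem 1.2]{Cavallo}}]
\label{teo:main}
Let $L_1$ and $L_2$ be concordant links. There exist chain maps
\[\cC^\infty(L_1)\rightleftarrows\cC^\infty(L_2)\]
that respect the Maslov grading and $\mathcal F$, and that induce $\mathcal F$-filtered isomorphisms on homology. Hence
\[\mathcal F^S\cH^\infty_d(L_1)\cong\mathcal F^S\cH^\infty_d(L_2)\]
for all integers $d$ and all south-west regions $S\subset\Z^2$.
\end{teo}

We deduce it from a statement about the uncollapsed complexes. Put $R_n=\F[U_1,\dots,U_n]$.

\begin{teo}
\label{teo:uncollapsed}
Let $L_1$ and $L_2$ be $n$-component links whose components are matched, in order, by a concordance. There exist $R_n$-linear chain maps $CFL^-(L_1)\rightleftarrows CFL^-(L_2)$ that respect the Maslov grading and the Alexander filtration, and that are inverse to each other up to $R_n$-linear homotopies. The homotopies need not be filtered.
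\end{teo}

Here is the idea. Suppose that $J$ is obtained by merging a split $k$-component unlink $\bigcirc_k$ into $L$ along $k$ bands. For suitable grid diagrams, $J$ and $L\sqcup\bigcirc_k$ have the same chain complex. The identity is filtered in one direction, and in the other it can raise the Alexander filtration by $k$. Now the variable of a split unknot behaves differently on the two sides. For $J$ it is homotopic to one of the other variables, while for $L\sqcup\bigcirc_k$ it is absent from the associated graded differential of a suitable Heegaard diagram. Together these two facts let us lower the filtered degree by a homotopy, once for each unknot (Lemma \ref{lemma:division}). So $J$ and $L\sqcup\bigcirc_k$ have equivalent complexes over $R_n$, \emph{whatever the bands are}. Trivial bands give $J=L$, and this is why births and deaths need no separate treatment.

\begin{remark}
\label{remark:earlier}
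We know of two earlier proofs of Theorem \ref{teo:main}. Cavallo's proof treats a birth with the grid stabilization map, which counts snail-like domains, together with Sarkar's computation of its filtered degree after the $X$-markings have been moved \cite{Sarkar}; it then treats splits and deaths through a duality theorem for mirror images. The other proof is due to Zemke and is recorded in \cite[Remark 1.3]{Cavallo}. It is quick to state, and applies to uncollapsed complexes too, but it rests on the link Floer TQFT and its grading formulas \cite{ZemkeTQFT,ZemkeGr}.

From Floer theory we use only the statement that the complex does not depend on the Heegaard or grid diagram, and the standard homotopy between two variables on one component. Neither fact concerns cobordisms, and both also underlie the proof in \cite{Cavallo}.

The canonical form of a concordance is classical, and the description of a band as an exchange of two $X$-markings is Sarkar's \cite{Sarkar}; see \cite[Chapter 8]{Book} and \cite{Kubota} for related grid arguments about $\tau$ and $\Upsilon$. What we add is Lemma \ref{lemma:division} and its use in Proposition \ref{prop:fusion}. The commutator in that lemma is a finite-difference analogue of the basepoint map $\Phi$ of Sarkar and Zemke \cite{SarkarBase,ZemkeQuasi}, and dividing by a difference of variables is a familiar device for Koszul complexes, as in \cite{KR}.
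\end{remark}

For knots, local and stable equivalence agree by work of Hendricks and Hom \cite{HH}; see also \cite[Theorem 1.1]{Cavallo}. We include a short argument that is valid for all links. It is not needed for the theorems above.

\begin{prop}
\label{prop:stable}
For any two links, $\cC^\infty(L_1)$ and $\cC^\infty(L_2)$ are locally equivalent exactly when they are stably equivalent.
\end{prop}

Section \ref{section:two} fixes the notation and proves Proposition \ref{prop:stable}. Theorems \ref{teo:main} and \ref{teo:uncollapsed} are proved in Section \ref{section:three}.

\section{Link Floer homology}
\label{section:two}
\subsection{Chain complex and Alexander filtration}
We follow \cite{OSlinks}. Let $\mathcal D=(\Sigma,\alpha,\beta,\mathbf w,\mathbf z)$ be a Heegaard diagram of an ordered $n$-component link $L$, with one pair of basepoints $w_i,z_i$ on the $i$-th component. Diagrams are always \emph{admissible}: a non-zero periodic domain, which by definition has multiplicity zero at every $w_i$, has multiplicities of both signs. The complex $CFL^-(\mathcal D)$ is the free $R_n$-module on $\T=\T_\alpha\cap\T_\beta$, with
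\[\partial x=\sum_{y\in\T}\ \sum_{\substack{\phi\in\pi_2(x,y)\\ \mu(\phi)=1}}\#\widehat{\mathcal M}(\phi)\cdot U_1^{n_{w_1}(\phi)}\cdots U_n^{n_{w_n}(\phi)}\,y\:.\]
A generator has a Maslov grading $M$ and an Alexander grading $A$, the sum of the entries of its Alexander multi-grading. Each variable lowers $M$ by $2$ and $A$ by $1$. For $\phi\in\pi_2(x,y)$ one has
\begin{equation}
\label{eq:alexander}
A(y)-n_{\mathbf w}(\phi)=A(x)-n_{\mathbf z}(\phi)\:,
\end{equation}
and only classes with non-negative multiplicities contribute to $\partial$. Thus the span $\mathcal A^s$ of the monomials with $A\leq s$ is a subcomplex.

A linear map is \emph{filtered of degree $e$} if it takes $\mathcal A^s$ into $\mathcal A^{s+e}$ for all $s$, and \emph{filtered} if this holds with $e=0$. Chain maps always preserve $M$. Ozsv\'ath and Szab\'o \cite{OSlinks} proved that the filtered chain homotopy type of $CFL^-(\mathcal D)$ over $R_n$ depends only on $L$; we write $CFL^-(L)$ for any representative.

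For graded, filtered complexes $C$ and $C'$ over $R_n$ we write
\[C\sim_nC'\]
if there are filtered $R_n$-linear chain maps $f\colon C\to C'$ and $g\colon C'\to C$ such that $gf$ and $fg$ are homotopic to the identity maps through $R_n$-linear, not necessarily filtered, homotopies. This is an equivalence relation. A complex over $R_m$ with $m\geq n$ is regarded as a complex over the subring $R_n$ by restriction of scalars.

\subsection{The collapsed complex and the \texorpdfstring{$\mathcal F$}{F}-filtration}
Sending every $U_i$ to $U$, we set
\[\cC^\infty(L)=CFL^-(L)\otimes_{R_n}\F[U,U^{-1}]\:.\]
The monomial $U^ax$ is placed at the point $(j,A)=(-a,A(x)-a)$. A \emph{south-west region} is a non-empty proper subset $S\subset\Z^2$ that is closed under decreasing either coordinate. The monomials placed in $S$ span a subcomplex $\mathcal F^S\cC^\infty(L)$, and $\mathcal F^S\cH^\infty(L)$ is the image of its homology in $\cH^\infty(L)$. An isomorphism on homology is \emph{$\mathcal F$-filtered} if both it and its inverse preserve every $\mathcal F^S$. Two collapsed complexes are \emph{locally equivalent} if there are $\F[U,U^{-1}]$-linear chain maps in both directions that preserve $\mathcal F$ and induce such isomorphisms.

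\begin{lemma}
\label{lemma:collapse}
If $L_1$ and $L_2$ have $n$ components and $CFL^-(L_1)\sim_nCFL^-(L_2)$, then $\cC^\infty(L_1)$ and $\cC^\infty(L_2)$ are locally equivalent.
\end{lemma}
\begin{proof}
Tensor $f$, $g$ and the two homotopies with $\F[U,U^{-1}]$. The new maps are still mutually inverse on homology. Each sends a generator $x$ to a sum of terms $U^ay$ with $a\geq0$ and $A(y)-a\leq A(x)$. It therefore increases neither coordinate, and preserves every $\mathcal F^S$.
\end{proof}

\subsection{Local and stable equivalence}
Two collapsed complexes are \emph{stably equivalent} if they become $\mathcal F$-filtered chain homotopy equivalent after an acyclic, finitely generated, graded and doubly filtered complex is added to each. The following argument is Fitting's lemma; self-maps are used in a similar way by Hendricks, Hom and Lidman \cite{HHL}.

\begin{proof}[Proof of Proposition \ref{prop:stable}]
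Call the two complexes $C$ and $C'$. A stable equivalence, composed with the inclusions of $C$ and $C'$ and the projections onto them, is a local equivalence.

Conversely, let $f\colon C\to C'$ and $g\colon C'\to C$ be a local equivalence. Each Maslov degree of $C$ is a finite set, and $U$ identifies degree $d$ with degree $d-2$. So $C$ has finitely many graded endomorphisms, and the same holds for $C'$. Hence, for some $r\geq1$, both $e=(gf)^r$ and $e'=(fg)^r$ are idempotent. They give splittings of filtered complexes
\[C=eC\oplus B\quad\text{and}\quad C'=e'C'\oplus B'\:,\qquad\text{where } B=\ker e\text{ and }B'=\ker e'\:.\]
(The summands have bases adapted to both filtrations, since any two flags in a finite-dimensional vector space do.) As $e$ and $e'$ are isomorphisms on homology, $B$ and $B'$ are acyclic. Finally, $f\colon eC\to e'C'$ has the $\mathcal F$-preserving inverse $(gf)^{r-1}g$. Thus $C\oplus B'\cong C'\oplus B$.
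\end{proof}

\section{Concordance}
\label{section:three}
\subsection{Canonical form of a concordance}
Let $L$ have $n$ components, and number the components of the unlink in the split union $L\sqcup\bigcirc_k$ from $n+1$ to $n+k$. A \emph{fusion} of $L\sqcup\bigcirc_k$ is an $n$-component link $J$ obtained from it by surgery along $k$ disjoint oriented bands, in such a way that the $i$-th component of $L$ is merged into the $i$-th component of $J$ for each $i\leq n$. Every band lowers the number of components by one. Note that $L$ itself is a fusion of $L\sqcup\bigcirc_k$, along $k$ trivial bands.

\begin{lemma}
\label{lemma:form}
If $L_1$ and $L_2$ are as in Theorem \ref{teo:uncollapsed}, then for some $b,d\geq0$ the links $L_1\sqcup\bigcirc_b$ and $L_2\sqcup\bigcirc_d$ have a common fusion.
\end{lemma}
\begin{proof}
By general position, a link cobordism can be arranged so that all births come first, all saddles then occur simultaneously along disjoint bands, and all deaths come last. See \cite{KSS}, or the proof of \cite[Lemma 2.1]{Sarkar}, which does not use connectedness. If our concordance has $b$ births and $d$ deaths, then it has $b+d$ bands because its Euler characteristic is zero. These bands turn $L_1\sqcup\bigcirc_b$ into $L_2\sqcup\bigcirc_d$.

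Form the graph whose vertices are the components of $L_1\sqcup\bigcirc_b$ and whose edges are the bands. Removing the death disks does not disconnect an annulus, so the graph has one component for each annulus. Surgery along the $b$ bands of a spanning forest gives a fusion $J$ of $L_1\sqcup\bigcirc_b$ with one component on each annulus. Read backwards, the other $d$ band moves turn $L_2\sqcup\bigcirc_d$ into $J$. A band only joins circles lying on the same annulus, so $J$ is a fusion of this link as well.
\end{proof}

\subsection{Grid diagrams}
A grid diagram $G$ of size $N$ has sets of markings $\OO=\{O_1,\dots,O_N\}$ and $\X$, with one marking of each kind in each row and each column. Its link runs from $O$ to $X$ in the rows and from $X$ to $O$ in the columns, with the vertical strands on top. The complex $GC^-(G)$ is the free $R_N$-module on the grid states, and its differential counts empty rectangles on the torus:
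\[\partial x=\sum_y\ \sum_{r\in\operatorname{Rect}^\circ(x,y)}U_1^{O_1(r)}\cdots U_N^{O_N(r)}\,y\:.\]
Draw the grid in $[0,N)^2$, with states at integer points and markings at the centers of squares. For points $p,q$ let $\mathcal J(p,q)$ be $\frac12$ if one lies strictly north-east of the other and $0$ otherwise, and extend $\mathcal J$ bilinearly. Put $M_P(x)=\mathcal J(x-P,x-P)+1$. If the link has $\ell$ components, the gradings are
\begin{equation}
\label{eq:gradings}
M(x)=M_\OO(x)\qquad\text{and}\qquad A_G(x)=\frac{M_\OO(x)-M_\X(x)}2-\frac{N-\ell}2\:;
\end{equation}
the second formula is the sum of the Alexander gradings in \cite[Section 1]{MOST}. The variables are graded as before. Observe that $\X$ affects only the Alexander filtration, and not the graded complex.

We need two standard results. They are proved for the Alexander multi-filtration, and hence hold for $A$.

\begin{teo}[Manolescu, Ozsv\'ath and Sarkar {\cite[Sections 2 and 3]{MOS}}]
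\label{teo:grid}
Let $G$ be a grid diagram and $\mathcal D$ a Heegaard diagram of the same $\ell$-component link, with $O_i$ on the $i$-th component for $i\leq\ell$. Then $GC^-(G)$ and $CFL^-(\mathcal D)$ are filtered chain homotopy equivalent as graded complexes over $R_\ell$.
\end{teo}

\begin{lemma}[{\cite[Lemma 2.11]{MOST}}]
\label{lemma:homotopy}
If $O_m$ and $O_i$ lie on the same component, there is an $R_N$-linear map $H\colon GC^-(G)\to GC^-(G)$, lowering $M$ by one and filtered of degree $-1$, such that $\partial H+H\partial=U_m+U_i$.
\end{lemma}
The map $H$ is the sum, over the $X$-markings met along the link from $O_m$ to $O_i$, of the count of the empty rectangles containing that marking.

\subsection{Band moves}
The next lemma is Sarkar's saddle move \cite[Subsection 3.4]{Sarkar}, performed on several bands at once.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.65,inner sep=1pt]
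\begin{scope}
\draw[help lines] (0,0) grid (2,2);
\fill (1,1) circle (2.5pt);
\node (a) at (.5,1.5) {$X$}; \node (b) at (1.5,.5) {$X$};
\node (l) at (-1.3,1.5) {$O$}; \node (r) at (3.3,.5) {$O$};
\node (d) at (.5,-1.2) {$O$}; \node (u) at (1.5,3.2) {$O$};
\draw[thick,->] (l)--(a); \draw[thick,->] (a)--(d);
\draw[thick,->] (r)--(b); \draw[thick,->] (b)--(u);
\end{scope}
\draw[<->] (4.4,1)--(5.6,1);
\begin{scope}[xshift=8cm]
\draw[help lines] (0,0) grid (2,2);
\fill (1,1) circle (2.5pt);
\node (a2) at (1.5,1.5) {$X$}; \node (b2) at (.5,.5) {$X$};
\node (l2) at (-1.3,1.5) {$O$}; \node (r2) at (3.3,.5) {$O$};
\node (d2) at (.5,-1.2) {$O$}; \node (u2) at (1.5,3.2) {$O$};
\draw[thick,->] (l2)--(a2); \draw[thick,->] (a2)--(u2);
\draw[thick,->] (r2)--(b2); \draw[thick,->] (b2)--(d2);
\end{scope}
\end{tikzpicture}
\caption{The two smoothings of a vertex have the same $O$-markings. The dot is the center $c$ of the block.}
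\label{figure:swap}
\end{figure}

\begin{lemma}
\label{lemma:bands}
Let $J$ be a fusion of $L\sqcup\bigcirc_k$. There are grid diagrams $G$ of $L\sqcup\bigcirc_k$ and $G'$ of $J$, which agree away from the bands and have the same $O$-markings, such that every grid state $x$ satisfies
\[0\leq A_G(x)-A_{G'}(x)\leq k\:.\]
\end{lemma}
\begin{proof}
Shrink each band to a flat four-valent vertex. The edges at a vertex point alternately in and out, and the two links are recovered by smoothing every vertex in one way or in the other. Take a diagram of this graph. By a planar isotopy, turn each crossing so that its overpass is vertical, turn each vertex into a cross whose horizontal arms point inwards, and replace the remaining arcs by staircases. Perturb so that no two maximal segments are collinear, and mark the corners with $O$ and $X$ as usual. At each vertex push the left arm slightly up and the top arm slightly to the right. The two smoothings are now those of Figure \ref{figure:swap}. We obtain $G$ and $G'$, which differ by $k$ moves, each taking two $X$-markings from one diagonal of a $2\times2$ block to the other.

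We claim that one such move changes $M_\X(x)$ by $\pm1$. Let $P$ and $Q$ be the pairs of $X$-markings on the left and on the right of Figure \ref{figure:swap}. They occupy the same two rows and the same two columns. So $\mathcal J(p,P)=\mathcal J(p,Q)$ whenever $p$ lies to the left of, to the right of, above, or below all four of these points. This covers every other $X$-marking and every integer point except the center $c$. Moreover
\[\mathcal J(c,P)=\mathcal J(P,P)=0\qquad\text{and}\qquad\mathcal J(c,Q)=\mathcal J(Q,Q)=1\:.\]
Replacing $P$ by $Q$ therefore changes $M_\X(x)$ by $-1$ if $c\in x$, and by $+1$ otherwise.

It follows that $|M_{\X'}(x)-M_\X(x)|\leq k$, where $\X'$ denotes the $X$-markings of $G'$. Since $J$ has $k$ fewer components than $L\sqcup\bigcirc_k$, Equation \eqref{eq:gradings} gives
\[A_G(x)-A_{G'}(x)=\frac{M_{\X'}(x)-M_\X(x)+k}2\in[0,k]\:.\qedhere\]
\end{proof}

\subsection{Split unknots and divided differences}
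We do not compute the complex of $L\sqcup\bigcirc_k$. The following observation about it is enough.

\begin{lemma}
\label{lemma:unknots}
If $L$ has $n$ components, then $L\sqcup\bigcirc_k$ has a Heegaard diagram $\mathcal D$ whose differential is a sum $\partial=\partial_0+\partial_1$ of $R_{n+k}$-linear maps, where the matrix of $\partial_0$ in the basis $\T$ has entries in $R_n$, and $\partial_1$ is filtered of degree $-1$.
\end{lemma}
\begin{proof}
Start from a diagram of $L$. For each $m=n+1,\dots,n+k$, choose a pair of small overlapping round disks $D_m,D_m'$ in the region containing $w_1$, away from the basepoints and from the other pairs. Add their boundaries as an $\alpha$-curve and a $\beta$-curve, and put both $w_m$ and $z_m$ in $D_m\cap D'_m$. The result represents $L\sqcup\bigcirc_k$. A periodic domain of it is the sum of an old one, which vanishes on the region of $w_1$, and of multiples of the $D_m-D_m'$. These summands have disjoint supports, so the diagram is admissible.

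Let $\partial_0$ count the classes with $n_{\mathbf z}(\phi)=0$, and let $\partial_1$ count the others. A class counted by $\partial_0$ has $n_{w_m}(\phi)=n_{z_m}(\phi)=0$ for all $m>n$. The claim about $\partial_1$ follows from Equation \eqref{eq:alexander}.
\end{proof}

We come to the main step.

\begin{lemma}
\label{lemma:division}
Let $E=CFL^-(\mathcal D)$ with $\mathcal D$ as in Lemma \ref{lemma:unknots}, and let $C$ be a graded, filtered complex over $R_{n+k}$. Assume that for each $m=n+1,\dots,n+k$ there are an index $i(m)\leq n$ and an $R_{n+k}$-linear map $H_m\colon C\to C$, lowering $M$ by one and filtered of degree $-1$, with
\[\partial H_m+H_m\partial=U_m+U_{i(m)}\:.\]
Then every $R_{n+k}$-linear chain map $C\to E$ that is filtered of degree $k$ is homotopic, over $R_n$, to a filtered chain map.
\end{lemma}
\begin{proof}
Let $n<m\leq n+k$, and let $f\colon C\to E$ be an $R_m$-linear chain map, filtered of degree $e$. We show that $f$ is homotopic over $R_{m-1}$ to a chain map that is filtered of degree $e-1$. Applying this for $m=n+k,\dots,n+1$ in turn proves the lemma.

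Write $u=U_m+U_{i(m)}$ and $H=H_m$. Define the divided difference $\delta\colon E\to E$ by
\[\delta(p\cdot x)=\frac{p-p|_{U_m=U_{i(m)}}}{U_m-U_{i(m)}}\cdot x\qquad\text{for } p\in R_{n+k}\text{ and }x\in\T\:.\]
This map raises $M$ by $2$ and $A$ by $1$, and it satisfies $\delta(u\xi)=\xi$ for all $\xi\in E$. It is linear over every variable except $U_m$, so it commutes with $\partial_0$. Therefore
\[\partial\delta+\delta\partial=\partial_1\delta+\delta\partial_1\]
is filtered of degree $0$.

The map $h=\delta fH$ is $R_{m-1}$-linear and raises $M$ by one. Since $f$ commutes with $\partial$ and with $u$, we have
\[h\partial=\delta f(u+\partial H)=f+\delta\partial fH\:.\]
Consequently
\begin{equation}
\label{eq:key}
f+\partial h+h\partial=(\partial\delta+\delta\partial)\,f\,H\:.
\end{equation}
The left side is an $R_{m-1}$-linear chain map homotopic to $f$. The right side is filtered of degree $0+e-1$.
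\end{proof}

\begin{ex}
Let $n=k=1$ and let $L$ be the unknot. We may take $E$ to be free over $R_2$ on $x$ and $y$, with $\partial y=(U_1+U_2)x$ and $A(x)=A(y)=0$. The complex $C$ of the $2\times2$ grid of the unknot is the same, except that $A(y)=-1$; it has $Hx=y$ and $Hy=0$. The identity $C\to E$ is filtered of degree $1$ but not of degree $0$. Equation \eqref{eq:key} replaces it by the filtered map $px+qy\mapsto p(U_1,U_1)\,x$.
\end{ex}

\subsection{Fusions and invariance}
\begin{prop}
\label{prop:fusion}
If $L$ has $n$ components and $J$ is any fusion of $L\sqcup\bigcirc_k$, then
\[CFL^-(J)\sim_nCFL^-(L\sqcup\bigcirc_k)\:.\]
\end{prop}
\begin{proof}
Take $G$ and $G'$ from Lemma \ref{lemma:bands} and $\mathcal D$ from Lemma \ref{lemma:unknots}, and put $C=GC^-(G')$ and $E=CFL^-(\mathcal D)$. Number the markings so that in $G$ the marking $O_i$ lies on the $i$-th component for $i\leq n+k$. In $G'$ the markings $O_1,\dots,O_n$ then lie, in order, on the $n$ components of $J$. Hence $CFL^-(J)\sim_nC$ by Theorem \ref{teo:grid}. Each further $O_m$ shares its component of $J$ with some $O_{i(m)}$, where $i(m)\leq n$. So by Lemma \ref{lemma:homotopy} the complex $C$ satisfies the assumption of Lemma \ref{lemma:division}.

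Theorem \ref{teo:grid} also gives filtered chain maps $f\colon GC^-(G)\to E$ and $g\colon E\to GC^-(G)$ that are homotopy inverses over $R_{n+k}$. As graded complexes, $GC^-(G)$ and $C$ are equal. By Lemma \ref{lemma:bands}, the map $g\colon E\to C$ is still filtered, and $f\colon C\to E$ is filtered of degree $k$. Lemma \ref{lemma:division} provides a filtered chain map $f'\colon C\to E$ that is homotopic to $f$ over $R_n$. Then $f'$ and $g$ are homotopy inverses over $R_n$, and $C\sim_nE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:uncollapsed}]
Let $J$ be the common fusion given by Lemma \ref{lemma:form}. Both $L_1$ and $J$ are fusions of $L_1\sqcup\bigcirc_b$, and both $J$ and $L_2$ are fusions of $L_2\sqcup\bigcirc_d$. By Proposition \ref{prop:fusion},
\[CFL^-(L_1)\sim_nCFL^-(L_1\sqcup\bigcirc_b)\sim_nCFL^-(J)\sim_nCFL^-(L_2\sqcup\bigcirc_d)\sim_nCFL^-(L_2)\:.\qedhere\]
\end{proof}

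\begin{proof}[Proof of Theorem \ref{teo:main}]
The collapsed complex does not depend on the order of the components, so we may order them as the concordance prescribes. Theorem \ref{teo:uncollapsed} and Lemma \ref{lemma:collapse} give the two chain maps. On homology they are mutually inverse, and both preserve the Maslov grading and each $\mathcal F^S$. They therefore restrict to isomorphisms between $\mathcal F^S\cH^\infty_d(L_1)$ and $\mathcal F^S\cH^\infty_d(L_2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alfieri} A. Alfieri, \emph{Upsilon-type concordance invariants}, Algebr. Geom. Topol. \textbf{19} (2019), 3315--3334.

\bibitem{Cavallo} A. Cavallo, \emph{Locally equivalent Floer complexes and unoriented link cobordisms}, arXiv:1911.03659.

\bibitem{HH} K. Hendricks and J. Hom, \emph{A note on knot concordance and involutive knot Floer homology}, arXiv:1708.06389.

\bibitem{HHL} K. Hendricks, J. Hom and T. Lidman, \emph{Applications of involutive Heegaard Floer homology}, J. Inst. Math. Jussieu \textbf{20} (2021), 187--224.

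\bibitem{Hom} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications \textbf{26} (2017), 1740015.

\bibitem{KSS} A. Kawauchi, T. Shibuya and S. Suzuki, \emph{Descriptions on surfaces in four-space, I. Normal forms}, Math. Sem. Notes Kobe Univ. \textbf{10} (1982), 75--125.

\bibitem{KR} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

\bibitem{Kubota} H. Kubota, \emph{Concordance invariant $\Upsilon$ for balanced spatial graphs using grid homology}, arXiv:2206.15048.

\bibitem{MOS} C. Manolescu, P. Ozsv\'ath and S. Sarkar, \emph{A combinatorial description of knot Floer homology}, Ann. of Math. \textbf{169} (2009), 633--660.

\bibitem{MOST} C. Manolescu, P. Ozsv\'ath, Z. Szab\'o and D. Thurston, \emph{On combinatorial link Floer homology}, Geom. Topol. \textbf{11} (2007), 2339--2412.

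\bibitem{Book} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Grid homology for knots and links}, Math. Surveys Monogr. \textbf{208}, Amer. Math. Soc., 2015.

\bibitem{OSlinks} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008), 615--692.

\bibitem{Sarkar} S. Sarkar, \emph{Grid diagrams and the Ozsv\'ath--Szab\'o tau-invariant}, Math. Res. Lett. \textbf{18} (2011), 1239--1257.

\bibitem{SarkarBase} S. Sarkar, \emph{Moving basepoints and the induced automorphisms of link Floer homology}, Algebr. Geom. Topol. \textbf{15} (2015), 2479--2515.

\bibitem{ZemkeQuasi} I. Zemke, \emph{Quasistabilization and basepoint moving maps in link Floer homology}, Algebr. Geom. Topol. \textbf{17} (2017), 3461--3518.

\bibitem{ZemkeSum} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. \textbf{119} (2019), 214--265.

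\bibitem{ZemkeTQFT} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. \textbf{12} (2019), 94--220.

\bibitem{ZemkeGr} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. \textbf{10} (2019), 207--323.
\end{thebibliography}

\end{document}
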